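\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The number of solutions of Cayley's conditions]{On the number of solutions of Cayley's conditions for elliptical billiards in the Lobachevsky space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the solutions of Cayley's conditions for the billiard within an ellipsoid in the $d$-dimensional Lobachevsky or Euclidean space. For a generic ellipsoid, the condition of order $n$ holds for exactly $\sum_{k=0}^{d-1}2^k\binom{n+k-1}{n-d}$ sets of complex caustics. This follows from an identity valid for every ellipsoid, symmetric ones included. We also show that the largest possible number of such sets belonging to real nonsingular trajectories is $2^{d-1}\binom{n-1}{d-1}$.
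\end{abstract}

\maketitle

\section{Introduction}

Consider a particle moving along geodesics inside an ellipsoid of the $d$-dimensional Lobachevsky or Euclidean space, with elastic reflections at the boundary. Its trajectory has $d-1$ caustics, which are quadrics confocal to the boundary. The caustics of periodic trajectories satisfy an algebraic condition, found by Cayley \cite{C} in the plane and by Dragovi\'c and Radnovi\'c \cite{DR1} in the Euclidean space. Starting from Veselov's integration \cite{V}, Dragovi\'c, Jovanovi\'c and Radnovi\'c \cite[Theorem 1]{DJR} obtained the condition for the Lobachevsky space.

Cayley's condition tests a given set of caustics. It does not tell how many sets pass the test. In the plane, this question was studied for pencils of conics by Barth and Michel \cite{BM}, and for the complex elliptical billiard by Fierobe \cite{F}, who showed that period $n$ allows at most $n^2/4$ caustics. In higher dimensions, Casas and Ram\'\i rez-Ros \cite{CR} examined numerically which triaxial ellipsoids have periodic trajectories of a given kind. Ram\'\i rez-Ros \cite{R} put the condition into polynomial form and analysed small periods. Dragovi\'c and Radnovi\'c \cite{DR2} related it to extremal polynomials and proved that real caustics are determined by their types and winding numbers. The condition amounts to a Pell--Abel equation, and the connected components of the space of all solvable equations of this kind were found by Bogatyr\"ev and Gendron \cite{BG}. To our knowledge, the number of solutions for a given ellipsoid and general $n$ has not been determined in any dimension $d\ge3$.

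We determine this number for all $d$ and $n$. For a generic ellipsoid it is
\[
N(n,d)=\sum_{k=0}^{d-1}2^k\binom{n+k-1}{n-d}.
\]
The main result (Theorem 2, Section 4) needs no genericity. It is an exact identity for every ellipsoid, in which solutions have explicit multiplicities and the missing ones are accounted for by solutions with fewer caustics.

In Section 3 we prove a closing criterion that covers singular trajectories and explains the terms of this identity (Theorem 1). In Section 5 we show that each real nonsingular solution exists exactly beyond one threshold value of a parameter of the ellipsoid. This gives the largest possible number of such solutions (Theorem 3).

\section{Basic notions}

Let $\mathbb H^d$ be the sheet $\xi^0>0$ of the hyperboloid $\langle\xi,\xi\rangle=-1$, where $\langle\xi,\eta\rangle=-\xi^0\eta^0+\xi^1\eta^1+\dots+\xi^d\eta^d$. An ellipsoid is given by
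\[
\Gamma:\ \langle E\xi,\xi\rangle=0,\qquad E=\diag(e_0,\dots,e_d),\qquad 0<e_0<e_1\le\dots\le e_d.
\]
The confocal quadrics are
\[
\Gamma_s:\ \Phi_s(\xi,\xi)=0,\qquad \Phi_s(\xi,\eta)=\langle E(s-E)^{-1}\xi,\eta\rangle .
\]
The parameters used in \cite{DJR} are $a_i=1/e_i$ and $\mu=1/s$. Put
\[
A(s)=\prod_{i=0}^d(s-e_i)=\prod_{i=0}^l(s-c_i)^{\alpha_i},
\]
with distinct $c_i$. Thus $l$ is the number of different lengths of semi-axes.

In the coordinates $x_i=\sqrt{e_i/(e_0(e_i-e_0))}\;\xi^i/\xi^0$, the ellipsoid $\Gamma$ becomes the Euclidean ellipsoid with squared semi-axes $1/(e_i-e_0)$, and $\Gamma_s$ becomes its confocal quadric with parameter $1/(s-e_0)$. The two billiards have the same unparametrized trajectories \cite[Lemma 3]{DJR}. Hence all results below apply to Euclidean ellipsoids too.

We encode a set of caustics $\Gamma_\nu$, possibly complex, repeated or degenerate, by the monic polynomial $M=\prod(s-\nu)$ of degree $d-1$. Expand
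\[
\sqrt{x^{2d}A(1/x)M(1/x)}=B_0+B_1x+B_2x^2+\cdots .
\]
\emph{Cayley's condition} of order $n\ge d$ is
\begin{equation}\label{cayley}
\rank\begin{pmatrix}B_{n+1}&\dots&B_{d+1}\\ \vdots&&\vdots\\ B_{2n-1}&\dots&B_{n+d-1}\end{pmatrix}<n-d+1 .
\end{equation}

\begin{definition}
A \emph{solution} is a pair $(P,M)$ of complex polynomials, with $P$ nonconstant and $M$ monic of degree at most $d-1$, such that
\begin{equation}\label{pell}
P^2-1=AMQ^2
\end{equation}
for some polynomial $Q$. Its \emph{degree} is $n=\deg P$. Its \emph{class} is $\varepsilon=(P(c_0),\dots,P(c_l))\in\{\pm1\}^{l+1}$. Its \emph{defect} is the integer $h\ge0$ with $\deg M=d-1-2h$; then $\deg Q=n-d+h$. Its \emph{weight} is
\[
\omega=\prod_{Q(a)=0}\binom{k_a+m_a}{k_a},
\]
where $k_a$ and $m_a$ are the orders of $Q$ and $M$ at $a$.
\end{definition}

The following reformulation is known \cite{R,DR2}.

\begin{lemma}\label{Lpell}
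Suppose that $\deg M=d-1$ and $AM$ is not a square. Then \eqref{cayley} holds if and only if there is a solution $(P,M)$ of degree $n$. The polynomial $P$ is unique up to sign.
\end{lemma}

\begin{proof}
Let $y=\sqrt{AM}$ near $s=\infty$. A linear dependence of the columns in \eqref{cayley} is the same as a relation $P-Qy=O(s^{-n})$ with $Q\ne0$, $\deg Q\le n-d$, $\deg P\le n$. Then $P^2-AMQ^2$ is a bounded nonzero polynomial, which we normalize to be $1$. It follows that $2P=(P-Qy)^{-1}+O(s^{-n})$ has degree exactly $n$. Conversely, \eqref{pell} gives such a relation for one choice of the sign of $Q$.

Given two such relations, write $(P+Qy)(\tilde P-\tilde Qy)=U+Vy$. Both $U\pm Vy$ are bounded and their product is $1$. So $V=0$, $U=\pm1$, and $\tilde P=\pm P$.
\end{proof}

\section{Poncelet theorem and the closing condition}

For nonsingular trajectories, \eqref{cayley} expresses closing in elliptic coordinates, that is, closing up to a symmetry of $\Gamma$ \cite{R,DR2}. Here we identify this symmetry with the class of the solution, and we remove the nonsingularity assumption. We use a $2\times2$ version of the Lax representations of \cite{V,MV}.

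Let $\xi_k$ be the points of impact and $\eta_k$ the unit velocities after the impacts. Call a trajectory \emph{full} if it lies in no hyperplane orthogonal to an eigenvector of $E$. Every trajectory is full in the smallest plane of symmetry containing it, so it suffices to treat full trajectories.

Put $v_{k,i}=(\xi_k^i,\eta_k^i)^{\mathsf T}$. Fullness means that the vectors $v_{0,i}$ belonging to any one eigenvalue of $E$ are linearly independent. In particular, $A=A_1A_2^2$ with $A_1A_2$ monic and squarefree.

The Gram matrix of $\xi_k,\eta_k$ with respect to $\Phi_s$ is
\[
G_k(s)=-\frac{e_0v_{k,0}v_{k,0}^{\mathsf T}}{s-e_0}+\sum_{i=1}^d\frac{e_iv_{k,i}v_{k,i}^{\mathsf T}}{s-e_i}.
\]
Let $\theta_k>0$ be the length of the segment ending at $\xi_k$ and $\tilde\eta_k$ the incoming velocity. Then $\eta_k=\tilde\eta_k-\gamma_kE\xi_k$, where $\gamma_k=2\langle E\xi_k,\tilde\eta_k\rangle/\langle E\xi_k,E\xi_k\rangle\neq0$. Set
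\[
S_k(s)=\begin{pmatrix}1&0\\-\gamma_ks&1\end{pmatrix}
\begin{pmatrix}\cosh\theta_k&\sinh\theta_k\\ \sinh\theta_k&\cosh\theta_k\end{pmatrix}.
\]
Using $\Phi_s(E\xi,\eta)=s\Phi_s(\xi,\eta)-\langle E\xi,\eta\rangle$, we get
\begin{equation}\label{lax}
v_{k,i}=S_k(e_i)v_{k-1,i},\qquad G_k=S_kG_{k-1}S_k^{\mathsf T}.
\end{equation}

By the Cauchy--Binet formula and expansion at infinity, $\det G_k=-J^2M_1/A$. Here $J=\langle E\xi_k,\eta_k\rangle<0$ and the monic polynomial $M_1$ of degree $d-1$ do not depend on $k$. The zeros of $M_1$ are the parameters of the caustics.

Let $g$ be the monic greatest common divisor of the entries of $A_1A_2G_k$. It is independent of $k$ and prime to $A$, and its zeros are the parameters of the confocal quadrics \emph{containing} the trajectory. Taking determinants, we see that $g^2$ divides $M_1$. We call $M=M_1/g^2$ the \emph{reduced caustic polynomial}.

\begin{theorem}
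Consider a full trajectory with reduced caustic polynomial $M$. Let $\varepsilon=\diag(1,\pm1,\dots,\pm1)$ be scalar on each eigenspace of $E$, and let $n\ge1$. Then $(\xi_n,\eta_n)=(\varepsilon\xi_0,\varepsilon\eta_0)$ if and only if there is a solution $(P,M)$ of degree $n$ with $P(E)=\varepsilon$.
\end{theorem}

\begin{proof}
Put $T=S_n\cdots S_1$ and
\[
L_k=\frac{A_1A_2}{Jg}\,G_k\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The polynomial matrices $L_k$ are traceless and vanish nowhere. They satisfy $L_k^2=A_1M$ and $L_kS_k=S_kL_{k-1}$. If $e_i$ is a simple eigenvalue, then $L_0(e_i)v_{0,i}=0$.

Suppose that $(\xi_n,\eta_n)=(\varepsilon\xi_0,\varepsilon\eta_0)$. Then $L_n=L_0$, so $T$ commutes with $L_0$, and $T=P+\tilde QL_0$ with polynomials $P,\tilde Q$. The trace $2P$ has degree $n$, with leading coefficient $\prod(-\gamma_k\sinh\theta_k)$. At a double eigenvalue $T$ is scalar, by \eqref{lax} and fullness, so $\tilde Q=A_2Q$. Now $\det T=1$ is \eqref{pell}, and $v_{n,i}=P(e_i)v_{0,i}$ gives $P(E)=\varepsilon$.

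Conversely, let $(P,M)$ be such a solution. Write $y=\sqrt{A_1M}=s^D+\cdots$ and choose the sign of $Q$ so that $P-A_2Qy=O(s^{-n})$. As $s\to\infty$,
\[
s^{-D}L_k\to\begin{pmatrix}-1&0\\ *&1\end{pmatrix}.
\]
So $L_k$ has eigenvectors $\psi_k^\pm$ for the eigenvalues $\pm y$ which are holomorphic and independent at infinity, with $\psi_k^+(\infty)=(0,1)^{\mathsf T}$. We have $S_k\psi_{k-1}^\pm=\lambda_k^\pm\psi_k^\pm$. Here $\lambda_k^+\sim-\gamma_k s\sinh\theta_k$, and $\lambda_k^-=O(1/s)$ because $\det S_k=1$.

Therefore the polynomial matrix $X=T(P-A_2QL_0)$ maps $\psi_0^\pm$ to bounded multiples of $\psi_n^\pm$. Hence $X$ is constant and lower triangular. Moreover, $\det X=1$ and $L_nX=XL_0$, so $G_n=XG_0X^{\mathsf T}$. Since $G_k(0)=\diag(1,-1)$, this forces $X=\pm1$. Thus $T=\pm(P+A_2QL_0)$ and $v_{n,i}=\pm P(e_i)v_{0,i}$. The sign is $+$, because $\xi_k^0>0$ and $P(e_0)=1$.
\end{proof}

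So the trajectories which close after $n$ bounces correspond to the class $(1,\dots,1)$, and those lying on confocal quadrics correspond to positive defect.

\begin{example}\label{E1}
Let $d=l=3$ and $e_0+e_3=e_1+e_2$. Then
\[
P=1+\frac{2(s-e_0)(s-e_3)}{(e_1-e_0)(e_3-e_1)},\qquad M=1,
\]
is a solution of class $(1,-1,-1,1)$. Hence the trajectories along the generatrices of \emph{any} ruled confocal quadric $\Gamma_\nu$ have period $4$. For the unreduced polynomial $(s-\nu)^2$, condition \eqref{cayley} with $n=4$ holds only if $P(\nu)=0$. Thus, in the case of coinciding caustics discussed in \cite[Section 3.3]{DJR}, the factor $g^2$ has to be removed.
\end{example}

\section{The number of solutions of Cayley's condition}

In this section $c=(c_0,\dots,c_l)$ consists of arbitrary distinct complex numbers, and the $\alpha_i$ are arbitrary positive integers with sum $d+1$. We write $\|P\|$ for the largest modulus of a coefficient of $P$.

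A congruence modulo a monic polynomial is regarded as the system of equations saying that the remainder vanishes. We use the standard properties of the multiplicity of an isolated zero of a square holomorphic system \cite{AGV}. It is conserved in total under small perturbations. It is constant under deformations during which the zero stays the only one in a fixed neighbourhood. For a quasi-homogeneous system, it is the product of the weights of the equations divided by that of the unknowns.

\subsection{Trees and rigidity}

Let $\deg P=n\ge1$. Join $-1$ to $1$ in the unit disc by a simple arc with no critical value of $P$ in its interior. Its preimage $K$ is a graph with $n$ edges. The vertices are the zeros of $P^2-1$, and their valences are the multiplicities. Each component of $\mathbb C\setminus K$ is mapped onto the complement of the arc, so it is unbounded. Hence $K$ has no cycles, and it consists of
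\begin{equation}\label{forest}
\beta(P)=\#\{s:P(s)^2=1\}-n\ \ge1
\end{equation}
trees. (The inequality is a case of the Mason--Stothers theorem.) Counting the zeros of $AMQ$ gives the following.

\begin{lemma}\label{Ltrees}
Every solution satisfies $\beta(P)\le l-h$. Equality holds if and only if the zeros of $MQ$ are simple and different from the $c_i$. In particular, there are no solutions if $l=0$. \qed
\end{lemma}

Call a solution \emph{regular} if $\beta(P)=l$. It then has defect $0$ and weight $1$. We denote by $q$ the monic polynomial proportional to $Q$.

\begin{lemma}\label{Lrigid}
\textup{(a)} For every $c$ there are finitely many solutions of each degree.

\textup{(b)} A regular solution of degree $n$ is a simple zero of the system $P^2\equiv1\pmod{Aq^2}$, where $\deg P\le n$ and $q$ is monic of degree $n-d$.

\textup{(c)} For $c$ in a nonempty Zariski open set $\mathcal U_n$, all solutions of degree at most $n$ are regular.
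\end{lemma}

\begin{proof}
Linearizing \eqref{pell} with $A$ fixed gives $2P\dot P=AQ(\dot MQ+2M\dot Q)$. Thus $AQ$ divides $\dot P$. Since $\deg AQ>n$, we have $\dot P=0$. So $P$ is constant on each component of the algebraic set of solutions of given degree and defect, and each $P$ allows finitely many $M$. This proves (a). If $M$ and $Q$ are coprime, then also $q\mid\dot q$, so $\dot q=0$. The system in (b) has $2n-d+1$ equations and as many unknowns, and (b) follows.

For (c), stratify the polynomials $P$ of degree $m\le n$ with $\beta(P)<l$ by the multiplicities of the zeros of $P^2-1$. Along a stratum, $\dot P$ is divisible by $\gcd(P^2-1,P')$, which has degree $m-\beta(P)$. So the strata have dimension at most $\beta(P)+1\le l$. Since the $c_i$ are zeros of $P^2-1$, the exceptional $c$ lie in a constructible subset of $\mathbb C^{l+1}$ of dimension at most $l$.
\end{proof}

We say that solutions \emph{converge} if $P$ converges coefficientwise and $M$ converges in the projective space of polynomials of degree at most $d-1$.

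\begin{lemma}\label{Llimit}
Consider a sequence of solutions of degree $n$ along which $c_i\to c_i^*$ and $A\to A^*$. The $c_i^*$ need not be distinct.

\textup{(a)} If $\|P\|$ is bounded, a subsequence converges to a solution $(P^*,M^*)$ for $A^*$. If this solution has defect $0$, then $\deg P^*=n$.

\textup{(b)} If $\|P\|\to\infty$, then the tree containing $c_i$ shrinks to $c_i^*$. This is impossible if the $c_i^*$ are distinct.
\end{lemma}

\begin{proof}
(a) Pass to a subsequence along which $P\to P^*$ and $M,Q$ converge projectively. If $P^*$ is nonconstant, the limit is a solution. If $P^*$ is constant, choose $\rho\to\infty$ with $\|P(\rho s)-P(0)\|=1$. A limit of $P(\rho s)$ then gives a solution for $s^{d+1}$, contrary to Lemma \ref{Ltrees}.

Suppose that $\deg P^*<n$. On any sufficiently large circle, eventually $|P|>1$, and some vertex of $K$ lies outside the circle. So a whole tree lies outside. Its leaves are simple zeros of $P^2-1$, hence zeros of $M$. Therefore $\deg M^*<d-1$.

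(b) We may assume that $P/\|P\|$ has a nonzero limit. Then eventually $|P|>1$ on any circle avoiding the zeros of this limit, so the trees shrink as claimed. Distinct $c_i^*$ would give $\beta(P)\ge l+1$.
\end{proof}

By Lemmas \ref{Lrigid} and \ref{Llimit}, the number of solutions of degree $n$ and class $\varepsilon$ is locally constant, hence constant, on the connected set $\mathcal U_n$. Let $F_\varepsilon(\alpha_0,\dots,\alpha_l)$ be the power series in $t$ having this number as the coefficient of $t^n$.

\subsection{Generic ellipsoids}

We compute $F_\varepsilon$ by letting $c_0$ collide with $c_1$. We need the correspondence between Shabat polynomials and trees \cite[Section 2.2]{LZ}: the map $P\mapsto P^{-1}[-1,1]$ is a bijection from the polynomials with critical values in $\{\pm1\}$, up to affine substitutions, to the plane trees with vertices labelled alternately by $\pm1$. The substitutions preserving $P$ correspond to the automorphisms of the tree. Below, $T_m$ is the Chebyshev polynomial.

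\begin{lemma}\label{Lmodels}
Let $\tau\ne0$. In \textup{(a)} and \textup{(b)}, let $p,q$ be monic polynomials in $y$ with $\deg p=m\ge1$.

\textup{(a)} The system $p^2\equiv\tau\pmod{q^2}$, where $\deg q=m-1$ and the zeros of $p$ have sum $0$, has $m$ zeros.

\textup{(b)} The system $p^2\equiv\tau^2\pmod{y^\alpha q^2}$, where $\alpha\ge1$ and $\deg q=m-\alpha$, has $\binom m\alpha$ zeros with $p(0)=\tau$.

\textup{(c)} For $A=(y+1)^{\alpha_0}y^{\alpha_1}$, the solutions of class $(\varepsilon_0,\varepsilon_1)$ have the generating function
\[
\frac{t^{1+\chi}}{1-t^2}\Big(\frac t{1-t}\Big)^{\alpha_0+\alpha_1-2},
\]
where $\chi=1$ if $\varepsilon_0=\varepsilon_1$ and $\chi=0$ otherwise.

The zeros in \textup{(a)} and \textup{(b)} are simple, and the solutions in \textup{(c)} are regular.
\end{lemma}

\begin{proof}
Normalize the polynomial so that the congruence reads $P^2\equiv1$. In each case $P^2-1$ has at most $\deg P+1$ distinct zeros. By \eqref{forest} it has exactly that many. So all critical values are $\pm1$ and $K$ is a tree. The marked points ($0$ in (b), $-1$ and $0$ in (c)) have valences exactly $\alpha$, respectively $\alpha_0,\alpha_1$. The other vertices have valence $1$ or $2$, and those of valence $2$ are the zeros of $q$. Conversely, each such tree gives polynomials of the required kind.

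In (a) the tree is a path. So $p=2^{1-m}\zeta^mT_m(y/\zeta)$ with $4^{1-m}\zeta^{2m}=\tau$, and there is one $p$ for each of the $m$ values of $\zeta^2$.

In (b) the tree consists of $\alpha$ paths issuing from $0$. There are $\binom{m-1}{\alpha-1}$ such trees with one path distinguished, and they have no automorphisms. Each gives $m$ pairs consisting of a monic $p$ and a distinguished path. The total is $\frac m\alpha\binom{m-1}{\alpha-1}=\binom m\alpha$.

In (c) the tree consists of a path from $-1$ to $0$, of even length exactly when $\chi=1$, and of $\alpha_0+\alpha_1-2$ further paths of arbitrary positive lengths attached to its ends. It determines $P$ uniquely.

Simplicity in (a) and (b) follows as in Lemma \ref{Lrigid}. Indeed, $\dot p$ has degree at most $m-2$, respectively $m-1$, and is divisible by $q$, respectively $y^\alpha q$.
\end{proof}

Let $l\ge1$. Fix $c_1,\dots,c_l$ and put $c_0=c_1-\lambda$ with $\lambda>0$ small. Set
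\[
A^{(1)}=(y+1)^{\alpha_0}y^{\alpha_1},\qquad A^{(i)}=y^{\alpha_i}\quad(i\ge2).
\]
Choose a decomposition $n=n_1+\dots+n_l$ for which $r_1=n_1+1-\alpha_0-\alpha_1$ and $r_i=n_i-\alpha_i$ $(i\ge2)$ are nonnegative. With $\lambda_i=\lambda^{n_1/n_i}$, we look for solutions of the form
\begin{equation}\label{ansatz}
P=\gamma\lambda^{-n_1}\prod_{i=1}^l\lambda_i^{n_i}p_i\Big(\frac{s-c_i}{\lambda_i}\Big),\qquad
q=\prod_{i=1}^l\lambda_i^{r_i}q_i\Big(\frac{s-c_i}{\lambda_i}\Big),
\end{equation}
where $\gamma\neq0$ and $p_i,q_i$ are monic of degrees $n_i,r_i$. Note that $\deg q=n-d$.

In the variable $y=(s-c_i)/\lambda_i$ we have $P=\gamma u_ip_i$. Here $u_i$ is a polynomial in $y$, in $\lambda^{1/n!}$ and in the coefficients of the other $p_j$. At $\lambda=0$ it equals the constant $u_i^0=\prod_{j\ne0,i}(c_i-c_j)^{n_j}\ne0$. The congruence $P^2\equiv1\pmod{Aq^2}$ becomes
\begin{equation}\label{glue}
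(\gamma u_ip_i)^2\equiv1\pmod{A^{(i)}q_i^2},\qquad i=1,\dots,l.
\end{equation}

At $\lambda=0$ this system is block triangular. The first block is the problem of Lemma \ref{Lmodels}(c) for the polynomial $\gamma u_1^0p_1$. The others are the problems of Lemma \ref{Lmodels}(b) with $\tau=\varepsilon_i/(\gamma u_i^0)$. All zeros are therefore simple, and each continues uniquely to small $\lambda$. We call the resulting solutions \emph{glued}. They are distinct, and $\|P\|\to\infty$ along each of them. By Lemma \ref{Lmodels}, those of class $\varepsilon$ have the generating function
\begin{equation}\label{gluedGF}
\frac{t^{1+\chi}}{1-t^2}\Big(\frac t{1-t}\Big)^{\alpha_0+\alpha_1-2}\prod_{i=2}^l\frac{t^{\alpha_i}}{(1-t)^{\alpha_i+1}}
=\frac{t^\chi\,\Psi}{(1-t)^l},
\end{equation}
where
\[
\Psi=\frac{t^d}{(1+t)(1-t)^{d-1}}.
\]

\begin{lemma}\label{Lglued}
In a sequence of solutions of degree $n$ with $\lambda\to0$ and $\|P\|\to\infty$, all but finitely many terms are glued.
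\end{lemma}

\begin{proof}
We may pass to subsequences. By Lemmas \ref{Ltrees} and \ref{Llimit}(b), the solutions are regular, and $K$ consists of a tree $K_1\ni c_0,c_1$ and trees $K_i\ni c_i$, $i\ge2$, which shrink to points. Let $K_i$ have $n_i$ edges. It has $n_i+1$ vertices, of total valence $2n_i$, so it contains exactly $r_i$ zeros of $q$.

Write the leading coefficient of $P$ as $\gamma\lambda^{-n_1}$, and put $\rho_i=\max_{K_i}|s-c_i|$. Locally uniformly in $y$,
\[
P(c_i+\rho_iy)-1=C_i\,\pi_i(y)(1+o(1)),\qquad C_i=\gamma\lambda^{-n_1}u_i^0\rho_i^{n_i},
\]
where $\pi_i$ is monic of degree $n_i$ with zeros in the closed unit disc. Since $P=-1$ somewhere on $K_i$, the number $|C_i|$ is bounded below. The rescaled tree joins $0$ to the unit circle, so it has a point whose distance from the zeros of $\pi_i$ is bounded below. Since $|P|\le1$ there, $|C_i|$ is bounded above. So we may assume that $P(c_i+\rho_iy)$ converges to a polynomial $\hat P_i$ of degree $n_i$.

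We have $\lambda\le\rho_1$. If $\lambda/\rho_1\to0$, two vertices of $K_1$ merge in the limit. Then $\hat P_1^2-1$ has at most $n_1$ distinct zeros, contrary to \eqref{forest}. Hence $\rho_1\asymp\lambda$, and consequently $|\gamma|\asymp1$ and $\rho_i\asymp\lambda_i$.

Thus the solutions have the form \eqref{ansatz} with $\gamma^{\pm1},p_i,q_i$ bounded. A subsequence converges to a zero of \eqref{glue} at $\lambda=0$, and uniqueness in the implicit function theorem completes the proof.
\end{proof}

\begin{proposition}\label{Pgeneric}
Let $\delta_\varepsilon=1$ if all $\varepsilon_i$ are equal, and $\delta_\varepsilon=0$ otherwise. Then
\[
F_\varepsilon(\alpha_0,\dots,\alpha_l)=\Psi\cdot\big((1-t)^{-l}-\delta_\varepsilon\big).
\]
\end{proposition}

\begin{proof}
For $l=0$ both sides vanish. Let $l\ge1$ and fix $n$. Choose a point of $\mathcal U_n$ whose projection $(c_1,\dots,c_l)$ lies in the corresponding set for the multiplicities $(\alpha_0+\alpha_1,\alpha_2,\dots,\alpha_l)$. Then $(c_1-\lambda,c_1,\dots,c_l)\in\mathcal U_n$ for all small $\lambda>0$.

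By Lemmas \ref{Llimit}(a) and \ref{Lglued}, a solution of degree $n$ for small $\lambda$ is either glued or close to a regular solution of degree $n$ for $\lambda=0$. By Lemma \ref{Lrigid}(b), each of the latter has exactly one continuation, and this continuation has $\varepsilon_0=\varepsilon_1$. Therefore \eqref{gluedGF} gives
\[
F_\varepsilon(\alpha_0,\dots,\alpha_l)=\chi\,F_{(\varepsilon_1,\dots,\varepsilon_l)}(\alpha_0+\alpha_1,\alpha_2,\dots,\alpha_l)+\frac{t^\chi\,\Psi}{(1-t)^l}.
\]
The claim follows by induction on $l$.
\end{proof}

\subsection{Arbitrary ellipsoids}

It remains to find how many regular solutions converge to a given solution. The difficulty is that zeros of $P$ may escape to infinity. We first study this in the coordinate $z=1/s$. In the next three lemmas, $k,h\ge0$, and $p,q$ are monic polynomials of degrees $k+h$ and $k$.

\begin{lemma}\label{Lcluster}
Let $N\ge0$ be an integer. Suppose that $p^2\equiv\tau y^{2N}u\pmod{q^2}$ along a sequence in which $p\to p_*$, $q\to q_*$, $0\ne\tau\to0$, and the holomorphic functions $u$ tend to a nonzero constant uniformly on each compact set. Then $q_*$ divides $p_*$. The quotient, of degree $h$, vanishes at every zero of $p_*$, except possibly at $y=0$ when $N>0$.
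\end{lemma}

\begin{proof}
In the limit, $q_*^2\mid p_*^2$. Near a zero in question, $f=p/(y^N\sqrt u)$ is holomorphic and $q^2\mid f^2-\tau$. As $\tau\neq0$, this implies $q\mid f'$ there. In the limit, $q_*$ vanishes to a lower order than $p_*$.
\end{proof}

Write $p=z^{k+h}+b_1z^{k+h-1}+\dots+b_{k+h}$, and let $\rho$ be the largest modulus of a zero of $pq$.

\begin{lemma}\label{Lest}
Let $n>k+h$. Let $u$ range over a compact family of nonvanishing holomorphic functions on a disc about $0$, and let $0<|\tau|\le1$. There are a constant $C$ and a neighbourhood of $(z^{k+h},z^k)$ in which $p^2\equiv\tau z^{2n}u\pmod{q^2}$ implies
\[
\rho\le C\max_{1\le j\le h}|b_j|^{1/j}.
\]
For $h=0$ this means $\rho=0$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $0<\rho\to0$ and $b_j/\rho^j\to0$ for $j\le h$. Substitute $z=\rho y$ and apply Lemma \ref{Lcluster} to a convergent subsequence. The limit $p_*$ has a zero of modulus $1$ and at most $h$ distinct nonzero zeros. The first $h$ power sums of its zeros vanish. This contradicts the nonvanishing of the Vandermonde determinant.
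\end{proof}

In particular, the square system
\begin{equation}\label{model}
p^2\equiv z^{2n}\pmod{q^2},\qquad b_1=\dots=b_h=0,
\end{equation}
has an isolated zero at $(z^{k+h},z^k)$. Denote its multiplicity by $\mu(n,k,h)$, with $\mu(n,0,h)=1$. By Lemma \ref{Lest}, the multiplicity does not change if $z^{2n}$ is multiplied by a nonvanishing function, since such a function can be deformed to $1$. Put
\[
\Theta=\frac t{(1-t)^2}=\sum_{m\ge1}mt^m .
\]

\begin{lemma}\label{Lmu}
$\displaystyle\mu(n,k,h)=\sum_{\kappa=0}^k\mu(n,\kappa,0)\,[t^{k+h-\kappa}]\,\Theta^h$.
\end{lemma}

\begin{proof}
We may assume $h\ge1$. Perturb \eqref{model} by prescribing $b_j=\lambda^j\delta_j$ for $j\le h$, with $\lambda>0$ small and $\delta$ generic. By Lemma \ref{Lest}, the $\mu(n,k,h)$ nearby zeros have $\rho=O(\lambda)$. After the substitution $z=\lambda y$, they become exactly those zeros of
\[
p^2\equiv\tau y^{2n}\pmod{q^2},\qquad b_j=\delta_j\quad(j\le h),
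\]
which stay bounded as $\tau=\lambda^{2(n-k-h)}\to0$. Prescribing $b_1,\dots,b_h$ is the same as prescribing the power sums $\sigma_1,\dots,\sigma_h$ of the zeros of $p$.

For dimension reasons, no polynomial of degree $k+h$ with fewer than $h$ distinct nonzero zeros has these generic power sums. So, by Lemma \ref{Lcluster}, every limit has the form
\[
p_*=y^\kappa\prod_{i=1}^h(y-x_i)^{n_i},\qquad q_*=y^\kappa\prod_{i=1}^h(y-x_i)^{n_i-1},
\]
where $n_i\ge1$, $\kappa+\sum n_i=k+h$, and
\begin{equation}\label{power}
\sum_i n_ix_i^j=\sigma_j,\qquad j=1,\dots,h.
\end{equation}
The left sides of \eqref{power} have no common zero except $x=0$. So, for each ordered tuple $(n_i)$, the system has $h!$ roots. By genericity, each root has distinct nonzero $x_i$, and hence is simple. Each pair $(p_*,q_*)$ arises from $h!$ orderings. It therefore suffices to show that zeros of total multiplicity $\mu(n,\kappa,0)\,n_1\cdots n_h$ converge to each such pair.

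Factor $p=p_0p_1\cdots p_h$ and $q=q_0q_1\cdots q_h$ according to the zeros near $0,x_1,\dots,x_h$. The coefficients of the monic factors are local coordinates. The congruence splits into
\[
p_0^2\equiv\tau y^{2n}u_0\pmod{q_0^2},\qquad p_i^2\equiv\tau u_i\pmod{q_i^2}\quad(i\ge1),
\]
where $u_0=(p_0/p)^2$ and $u_i=y^{2n}(p_i/p)^2$ are holomorphic and nonvanishing near the respective points. By Lemma \ref{Lest}, the first congruence forces $p_0=q_0=y^\kappa$. Its multiplicity is $\mu(n,\kappa,0)$ for all values of the other unknowns. So it contributes this factor, and we may put $p_0=q_0=y^\kappa$ in the remaining equations.

Let $x_i'$ be the mean of the zeros of $p_i$. Substitute $y=x_i'+\tau^{1/(2n_i)}Y$, and let $\tilde p_i,\tilde q_i$ be the resulting monic polynomials in $Y$. They stay bounded. If not, rescale $Y$ by the largest modulus of their zeros and apply Lemma \ref{Lcluster} with $N=0$ and $h=1$. The limit of $\tilde p_i$ would have only one distinct zero, of modulus $1$, although its zeros have sum $0$.

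In the new unknowns the system is holomorphic in a root of $\tau$. At $\tau=0$ it is block triangular, and consists of \eqref{power} for $x'$ and of the problems of Lemma \ref{Lmodels}(a) with $m=n_i$. It has $n_1\cdots n_h$ zeros with $x'=x$, all simple. The implicit function theorem gives the required count.
\end{proof}

\begin{proposition}\label{Plocal}
Let $(P_0,M_0)$ be a solution for $c$, of degree $n_0$, defect $h$ and weight $\omega$. For $c'\in\mathcal U_n$ close to $c$, the number $N_n$ of solutions of degree $n$ close to $(P_0,M_0)$ is the coefficient of $t^n$ in $\omega\,t^{n_0}\Theta^h$.
\end{proposition}

\begin{proof}
The degree of $Q$ cannot increase in a limit, so $N_n=0$ for $n<n_0+h$. Let $k=n-n_0-h\ge0$ and $r=n-d$. Then $\deg Q_0=r-k$.

Consider the polynomials $P=P_0+AU$ with $\deg U<r$. These are all the polynomials of degree at most $n$ congruent to $\varepsilon_i$ modulo $(s-c_i)^{\alpha_i}$ for every $i$. Regard $W=(P^2-1)/A$ as a binary form of degree $2n-d-1$. Let $\mathcal D$ be an effective divisor of degree $r$ on the Riemann sphere, close to $\mathcal D_0=(\text{zeros of }Q_0)+k\cdot\infty$. The condition
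\begin{equation}\label{Sigma}
W\ \text{vanishes on}\ 2\mathcal D
\end{equation}
is a system of $2r$ equations in $2r$ unknowns. By Hermite interpolation it extends holomorphically to nearby $c$. Its zeros near $(P_0,\mathcal D_0)$ correspond bijectively to the solutions near $(P_0,M_0)$ whose degree and defect have sum at most $n$; the finite part of $\mathcal D$ is the divisor of zeros of $Q$.

We claim that $(P_0,\mathcal D_0)$ is an isolated zero of \eqref{Sigma} of multiplicity $\omega\,\mu(n,k,h)$.

\emph{Local equations.} At a zero $a$ of $Q_0$, put $x=s-a$ and $d_a=2k_a+m_a$. Let $W_a$ be the Weierstrass polynomial of $W$ there, of degree $d_a$. At infinity, write $z^nP(1/z)=pv$, where $p$ is a Weierstrass polynomial of degree $k+h$ and $v$ is a unit, and put $u=v^{-2}$. Let the monic polynomials $q_a$ and $q$ describe $\mathcal D$ near $a$ and $\infty$. Then \eqref{Sigma} reads
\begin{equation}\label{local}
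W_a\equiv0\pmod{q_a^2},\qquad p^2\equiv z^{2n}u\pmod{q^2}.
\end{equation}

Let $w_a$ consist of the $k_a$ lowest coefficients of $W_a$, and $w_\infty$ of the $k$ lowest coefficients of $p$. Together they form local coordinates $w$ on the space of polynomials $U$. Indeed, the linear part of $W-W_0$ is $2P_0U$. So a vector $U$ in the kernel of $dw$ is divisible by $Q_0$ and has degree less than $r-k$, which gives $U=0$. The other nonleading coefficients of $W_a$ and $p$ are holomorphic functions $\phi(w)=O(|w|)$.

\emph{Decoupling.} Replace $\phi$ by $\theta\phi$ and $u(z,w)$ by $u(\theta z,\theta w)$, with $0\le\theta\le1$. Consider a sequence of zeros of these systems, with arbitrary $\theta$, converging to the base point.

The polynomial $q_a$ divides $d_aW_a-xW_a'$, in which the term $x^{d_a}$ cancels and the coefficient of $x^i$ is multiplied by $d_a-i$. For $i\ge k_a$, the remainder of $x^i$ modulo $q_a$ tends to zero. Hence $w_a=o(|w|)$.

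At infinity, $w_\infty=O(\rho^{h+1})$. Lemma \ref{Lest} gives $\rho^h=O(|w|)$ if $h\ge1$, and $\rho=0$ if $h=0$. So $w_\infty=o(|w|)$ too.

Thus eventually $w=0$, and then $q_a=x^{k_a}$ and $q=z^k$. The base point is therefore the only zero in a neighbourhood independent of $\theta$, and we may compute its multiplicity at $\theta=0$.

For $\theta=0$, the system \eqref{local} splits into independent systems. The one at infinity has multiplicity $\mu(n,k,h)$. The one at $a$ is quasi-homogeneous. Its equations have weights $m_a+1,\dots,d_a$, and its unknowns have weights $1,\dots,k_a$ and $k_a+m_a+1,\dots,d_a$. So its multiplicity is $\binom{k_a+m_a}{k_a}$. This proves the claim.

\emph{Conclusion.} At $c'$, all nearby zeros of \eqref{Sigma} are regular solutions. By the claim, applied at $c'$, one of degree $n-\kappa$ has multiplicity $\mu(n,\kappa,0)$. Conservation of multiplicity and Lemma \ref{Lmu} give
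\[
\sum_{\kappa=0}^k\mu(n,\kappa,0)\,N_{n-\kappa}
=\omega\sum_{\kappa=0}^k\mu(n,\kappa,0)\,[t^{n-\kappa}]\,t^{n_0}\Theta^h .
\]
Since $\mu(n,0,0)=1$, the proposition follows by induction on $n$.
\end{proof}

By Lemmas \ref{Lrigid}(a) and \ref{Llimit}, every solution of degree $n$ for $c'$ near $c$ is close to exactly one solution for $c$, and the two have the same class. Summing Proposition \ref{Plocal} over the solutions for $c$ and using Proposition \ref{Pgeneric}, we obtain the main result.

\begin{theorem}
For every ellipsoid in $\mathbb H^d$, with $l$ different lengths of semi-axes, and every class $\varepsilon$, there are finitely many solutions of each degree, and
\[
\sum_{(P,M)\text{ of class }\varepsilon}\omega\;t^{\deg P}\Big(\frac t{(1-t)^2}\Big)^{h}
=\frac{t^d}{(1+t)(1-t)^{d-1}}\Big(\frac1{(1-t)^l}-\delta_\varepsilon\Big).
\]
Here $\omega$ and $h$ are the weight and the defect of $(P,M)$, and $\delta_\varepsilon$ is $1$ if all signs in $\varepsilon$ are equal and $0$ otherwise.
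\end{theorem}

\begin{corollary}
For an ellipsoid with distinct semi-axes, at most
\[
N(n,d)=\sum_{k=0}^{d-1}2^k\binom{n+k-1}{n-d}
\]
sets of complex caustics satisfy Cayley's condition of order $n$. Outside a proper algebraic set of ellipsoids there are exactly $N(n,d)$ of them, each consisting of distinct nondegenerate quadrics.
\end{corollary}

\begin{proof}
As $A$ is squarefree and $\deg M<\deg A$, the product $AM$ is never a square. By Lemma \ref{Lpell}, we have to count the solutions of degree $n$ and defect $0$ with $\varepsilon_0=1$. Summed over these $2^d$ classes, the right side in Theorem 2 is $t^d\sum_{k=0}^{d-1}2^k(1-t)^{-d-k}$. Its coefficient of $t^n$ is $N(n,d)$. All terms on the left have nonnegative coefficients, and on $\mathcal U_n$ the solutions concerned are regular.

The conditions $M(0)\neq0$ are also generic, since translating all $e_i$ translates the solutions. Finally, real ellipsoids are Zariski dense in $\mathbb C^{d+1}$.
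\end{proof}

\begin{example}
In the plane, $N(n,2)=n^2-1$. The class $(1,1,1)$ accounts for $(n^2-1)/4$ of these caustics if $n$ is odd, and for $n^2/4-1$ if $n$ is even.

For $d=3$ and $n=3,4,5,6$, we get $N(n,3)=7,31,86,190$. Of these, $0,3,9,22$ belong to the class $(1,1,1,1)$, and $1,4,11,24$ to each of the other seven classes. For the ellipsoid of Example \ref{E1}, the solution given there contributes $t^3/(1-t)^2$ to Theorem 2. So in its class the weighted numbers for $n=3,4,5$ drop from $1,4,11$ to $0,2,8$.
\end{example}

\section{Real caustics}

Let $e_0<e_1<\dots<e_d$. A trajectory is \emph{nonsingular} if its caustic parameters $\nu_2<\dots<\nu_d$ are distinct and differ from the $e_i$. Put $I_1=[e_0,e_1]$, and for $k\ge2$ let $I_k$ be the segment with ends $e_k$ and $\nu_k$. By a theorem of Kn\"orrer and Audin \cite{K,A} (see also \cite[Section 2]{R}), rewritten in our parameters, real nonsingular trajectories with these caustics exist if and only if $I_1,\dots,I_d$ are pairwise disjoint.

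Call a solution \emph{physical} if $M=\prod(s-\nu_k)$ is of this kind and $P(e_0)=1$. Then $P$ is real, by the uniqueness in Lemma \ref{Lpell}, and so is $Q$. We recall the shape of $P$, described in \cite{DR2}.

By \eqref{pell}, $P'=QR$ with $\deg R=d-1$. In each of the $d-1$ gaps between the segments we have $|P|\ge1$, with equality at the ends. So each gap contains a critical point with $|P|>1$, and these points are all the zeros of $R$. Hence $\beta(P)=d$, the solution is regular, and $P^{-1}[-1,1]$ consists of $d$ paths ending at the zeros of $AM$. These paths are the segments $I_k$.

Let $n_k\ge1$ be the number of zeros of $P$ in $I_k$. The partial sums of the $n_k$ are proportional to the winding numbers \cite{DR2}. The \emph{label} of the solution consists of $(n_1,\dots,n_d)$ and the signs of the differences $\nu_k-e_k$, which give the types of the caustics. There are $2^{d-1}\binom{n-1}{d-1}$ labels of degree $n$. The uniqueness in the next theorem is due to Dragovi\'c and Radnovi\'c \cite{DR2}; our argument recovers it.

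\begin{theorem}
Fix $e_1<\dots<e_d$ and a label. There is $e_*\in[-\infty,e_1)$ such that a physical solution with this label exists if and only if $e_*<e_0<e_1$, and it is then unique.

Consequently, the number of sets of caustics of real nonsingular trajectories satisfying Cayley's condition of order $n$ is a nondecreasing function of $e_0$. Its maximum is $2^{d-1}\binom{n-1}{d-1}$, attained whenever $e_0$ is close enough to $e_1$.
\end{theorem}

\begin{proof}
First let $\lambda=e_1-e_0$ be small. Consider the glued solutions with given $n_1,\dots,n_d$ and $P(e_0)=1$. At $\lambda=0$, their data are
\[
\gamma u_1^0p_1=T_{n_1}(-2y-1),\qquad \gamma u_k^0p_k=\pm T_{n_k}(1-2y/\zeta_k)\quad(k\ge2).
\]
Comparing leading coefficients shows that $\zeta_k^{2n_k}$ is a prescribed positive number, and that each of its $2n_k$ roots $\zeta_k$ determines the sign. Also $\nu_k-e_k\sim\lambda_k\zeta_k$. So a glued solution can be physical for small $\lambda$ only if all $\zeta_k$ are real. In that case it is real, by uniqueness of continuation, and it is physical. Each $\zeta_k$ has one positive and one negative value. Thus each label is carried by exactly one glued solution.

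Now take any physical solution and continue it in $e_0$, using Lemma \ref{Lrigid}(b). Locally it stays physical and keeps its label. Differentiating \eqref{pell} in $e_0$ shows that $\dot P$ is divisible by $Q\prod_{i\ge1}(s-e_i)$, which has degree $n$. Hence a simple zero $s$ of $P^2-1$ moves with velocity
\[
-\frac{\dot P(s)}{P'(s)}=C\,\frac{\prod_{i\ge1}(s-e_i)}{R_1(s)},
\]
where $C$ does not depend on $s$ and $R_1$ is the monic multiple of $R$. Since $R_1$ has one zero in each gap, the fraction has the sign of $s-e_k$ on $I_k$. The zero $e_0$ has velocity $1$, so $C<0$. Therefore each $\nu_k$ moves towards $e_k$, and all the segments shrink as $e_0$ increases.

The continuation reaches every value of $e_0$ below $e_1$. Indeed, at any such limiting value the $\nu_k$ converge, and Lemma \ref{Llimit} gives a limit solution of degree $n$. Its segments are still disjoint. They have positive length, because $P$ takes both values $\pm1$ on each. So the limit is physical.

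As $e_0\to e_1$ we have $\|P\|\to\infty$, since $P$ takes both values $\pm1$ on $I_1$. By Lemma \ref{Lglued}, the solution eventually coincides with the glued one having its label. By uniqueness of continuation, there is at most one physical solution with this label for each $e_0$. The set of $e_0$ for which it exists is nonempty, open, and preserved by increasing $e_0$ below $e_1$. So this set is an interval $(e_*,e_1)$.
\end{proof}

\subsection*{Concluding remarks}
The class of a physical solution can be read from its label: $P$ has equal values at the ends of each gap, and opposite values at the ends of $I_k$ exactly when $n_k$ is odd. By Theorem 1, this tells which of the families in Theorem 3 close after $n$ bounces, and by which symmetry the others return.

Theorem 2 determines the weighted count of complex solutions for every ellipsoid. The real count for a given ellipsoid depends on the thresholds $e_*$, for which we do not obtain a closed formula.

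\end{document}
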